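\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Wel}{Wel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ev}{ev}
\newcommand{\sGW}{\mathcal{GW}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
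\newcommand{\sS}{\mathcal{S}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\imm}{\mathrm{imm}}

\begin{document}
\setcounter{tocdepth}{1}

\title{Quadratic Welschinger invariants and the ideal of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a del Pezzo surface over a field of characteristic $\neq2$, let $D$ be a divisor class and put $r=-K_S\cdot D-1$. We give a short proof of Levine's theorem that the quadratic count of rational curves of class $D$ through $r$ points extends to a global section of the Grothendieck--Witt sheaf on the space of reduced $0$-cycles of degree $r$, and is therefore constant on $\A^1$-connected components. By computing one Fitting ideal in two ways, we identify the mass of a curve with the Jacobian determinant of the evaluation map, up to a unit. This replaces the separate study of cusps, tacnodes and triple points.
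\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The number of real rational curves of a given class through a real configuration of points on a surface changes as the points move. Welschinger \cite{Wel} found that it stays constant if each curve is given a sign, determined by its number of isolated real nodes. His proof, like the algebro-geometric one of Itenberg, Kharlamov and Shustin \cite{IKS}, follows a path of configurations and inspects the moments at which a curve acquires a cusp, a tacnode or a triple point, or breaks in two.

Levine \cite{Lev} carried this over to del Pezzo surfaces over fields of characteristic $\neq2,3$. The sign becomes a square class, the \emph{mass}, built from the Hessians at the nodes. The count becomes a quadratic form, defined on an open part of the space $B=\Sym^r(S)^0$ of reduced $0$-cycles. His main theorem (Theorem~3.3 of \cite{Lev} for the plane, and \S8 in general) extends the count to a section of the Grothendieck--Witt sheaf over all of $B$. The proof treats the four degenerations in turn, and includes a second order computation of the evaluation map at a cusp. Kass, Levine, Solomon and Wickelgren \cite{KLSW1,KLSW2} later realized the count as the degree of a relatively oriented map, for $K_S^2\ge4$ and, under further hypotheses, for $K_S^2=2,3$. They classify the singularities that occur in codimension one, and prove that the moduli space and the double point locus are smooth there. They then show that the evaluation map has ramification divisor $D_{\rm cusp}$ and that the double point locus has discriminant $D_{\rm cusp}+2D_{\rm tac}$.

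The proof given here needs none of these steps. Let $R$ be the completed local ring of $B$ at a point of codimension one. Let $A$ be a local ring of the moduli space, finite over $R$, and let $f:C\to S_A$ be the universal map. Write $I$ for the ideal of the diagonal in $C\times_{S_A}C$. Serre duality gives
\[
\Omega_{A/R}\cong I/I^2 .
\]
The left side is the cokernel of a square Jacobian matrix, with determinant $J$. On the right, $I$ is free over $A$ and is generated as an ideal by one element $\theta=1\otimes t-t\otimes1$. So $I/I^2$ is the cokernel of $\theta:I\to I$, and the determinant of this map is the mass. Hence the mass is $J$ up to a unit. The form $\Tr(ab/J)$ is unimodular on any finite complete intersection with \'etale generic fiber, so the count is unramified. The ring $A$ may be singular, and we never need to know the singularity types of the curve. One small family of double covers is treated separately, and a specialization reduces everything to characteristic zero. The result covers all degrees $K_S^2\ge1$, imperfect fields, and also characteristic $3$.

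Several ideas are borrowed. The reduction to codimension one and the use of purity to specialize the surface are from \cite{Lev}. The comparison of the ramification of the evaluation map with double points, and the lifting to characteristic zero, are from \cite{KLSW1}, which is the closest earlier work. Primitive elements and divided differences are standard tools for curvilinear maps; see \cite{KLU}. The unimodular form is due to Tate and to Scheja and Storch \cite{DRS,SS}, and was brought into $\A^1$-enumerative geometry by Kass and Wickelgren \cite{KW}. The count in \S\ref{sec:codim} is a coarse version of those in \cite{IKS,BLRT}.

No result of \cite{Lev,KLSW1,KLSW2,IKS,BLRT} is used. We import only the existence and deformation theory of the stack of stable maps, the trace formula for complete intersections, purity and homotopy invariance for Witt groups, and basic facts about del Pezzo surfaces. Each is stated where it is needed.

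In \S\ref{sec:maps} we compute the differentials of the evaluation map, and in \S\ref{sec:mass} we write the mass as a norm. The theorem is stated in \S\ref{sec:main} and reduced there to codimension one. The stable maps that occur in codimension one are listed in \S\ref{sec:codim}, and \S\ref{sec:curvilinear} contains the computation with $I$. We finish the proof in \S\ref{sec:zero} and \S\ref{sec:lift}.

Throughout, $k$ is a field of characteristic $\neq2$. A del Pezzo surface is a smooth, projective, geometrically integral surface $S$ with $-K_S$ ample, and the \emph{degree} of a curve on $S$ is its intersection number with $-K_S$.

\section{Stable maps through a $0$-cycle}\label{sec:maps}

Fix a del Pezzo surface $S$ over $k$ and a class $D\in\operatorname{Pic}(S)$ of degree $r+1\ge1$. This section and the next apply without change to a smooth family of del Pezzo surfaces over a discrete valuation ring containing $1/2$.

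Let $B=\Sym^r(S)^0$ be the smooth integral scheme of \'etale subschemes $\fd\subset S$ of length $r$. Let $M$ be the quotient by the symmetric group of the open part of $\bar M_{0,r}(S,D)$ where the marked points have distinct images. It is an algebraic stack with finite diagonal, and the evaluation map
\[
\ev:M\to B
\]
is proper \cite[Theorem 2.8]{AO}. A point of $M$ over $\fd\in B(A)$ is a genus $0$ stable map $f:C\to S_A$ of class $D$, marked by a lift of $\fd$ to the smooth locus of $C$. We denote the lift by $\fd$ as well, and put $\Omega_f=\Omega_{C/S_A}$.

We recall the deformation theory of such a point. The cotangent complex of $f$ is $L_f=[f^*\Omega_S\to\Omega_{C/A}]$, in degrees $-1,0$. For an $A$-module $N$, set
\[
T^i(N)=\Ext^i_C\bigl(L_f,\sO_C(-\fd)\otimes_AN\bigr).
\]
Given a square zero thickening of the $B$-scheme $\Spec A$ with ideal $N$, the obstruction to extending the point lies in $T^2(N)$. If it vanishes, the extensions form a torsor under $T^1(N)$, and their automorphism group is $T^0(N)$. See \cite[III.2]{Ill} and \cite[\S1]{LT}; the twist by $-\fd$ records that the images of the marked points are prescribed, as in \cite[\S4.2]{ACGS}. As usual, it follows that at a point with values in a field $\kappa$, the stack $M$ is formally cut out over $B$ by $\dim T^2(\kappa)$ equations in $\dim T^1(\kappa)$ variables.

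\begin{lemma}\label{lem:diff}
Let $A$ be a noetherian local ring and $(C,f,\fd)\in M(A)$. Suppose that, on the closed fiber, $f$ is unramified at the generic point of each component and $f^*K_S(\fd)$ has no cohomology.\\[5pt]
1. We have $T^0(N)=0$ and $T^1(N)\cong\Hom_A(H^0(C,\Omega_f),N)$, functorially in $N$.\\[3pt]
2. If $A$ is a field, then $\dim T^1(A)=\dim T^2(A)$. If moreover $f$ is unramified, then $\ev$ is \'etale at this point.
\end{lemma}

\begin{proof}
Let $\omega$ be the dualizing sheaf of $C/A$. By Serre duality,
\[
T^i(N)=\Ext_A^{i-1}(E,N),\qquad E=R\Gamma\bigl(C,L_f\otimes\omega(\fd)\bigr).
\]
Sections of $\omega^{-1}$ act as vector fields on $C$. Contracting $2$-forms with them gives
\[
\sK=\bigl[f^*K_S\otimes\omega^{-1}\to f^*\Omega_S\to\Omega_{C/A}\bigr]\otimes\omega(\fd),
\]
placed in degrees $-2,-1,0$. This is a complex, also at a node $uv=a$: there $\omega^{-1}$ is generated by $u\partial_u-v\partial_v$, whose contraction with $du\wedge dv$ is $d(uv)=0$. The first term of $\sK$ is $f^*K_S(\fd)$, which has no cohomology, by the hypothesis and base change. Hence $E=R\Gamma(C,\sK)$.

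The complex $\sK$ is exact wherever $C/A$ is smooth and $f$ is unramified. Its cohomology sheaves are therefore supported on a subscheme finite over $A$. On such a subscheme higher cohomology vanishes and line bundles are trivial. Thus $H^i(E)=0$ for $i>0$ and $H^0(E)\cong H^0(C,\Omega_f)$, which proves (1).

Over a field, Riemann--Roch gives
\[
\dim T^1-\dim T^2=\chi(f^*T_S(-\fd))+(r-3)=(r+3-2r)+(r-3)=0 .
\]
If $f$ is unramified, then $T^1=0$ by (1), so $T^2=0$ as well.
\end{proof}

\begin{definition}
Let $M^{\imm}\subset M^{\sm}\subset M$ be the following open substacks: in $M^{\sm}$ the curve $C$ is smooth, and in $M^{\imm}$ the map $f$ is also unramified. Define the open set
\[
U=B\smallsetminus\ev\bigl(\overline{M^{\sm}}\smallsetminus M^{\imm}\bigr).
\]
\end{definition}

The domain $\Sym^r(S,D)^0_\delta$ of the count in \cite{Lev} is defined in the same way, with the extra requirement that $f(C)$ be nodal. It is thus contained in $U$.

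\begin{lemma}\label{lem:etale}
The maps in $M^{\imm}$ are birational onto their images, and $M^{\imm}$ is finite \'etale over $U$.
\end{lemma}

\begin{proof}
An unramified map $\P^1\to S$ is \'etale over the normalization of its image, hence birational by Hurwitz's formula. So it has no automorphisms. Since $f^*K_S(\fd)$ has degree $-1$, Lemma~\ref{lem:diff} shows that $M^{\imm}\to B$ is \'etale. Over $U$, the open substack $M^{\imm}$ is also closed in $M$, hence proper.
\end{proof}

\section{The mass of an immersed curve}\label{sec:mass}

Let $A$ be a noetherian semilocal ring and $(C,f,\fd)\in M^{\imm}(A)$. Since $f$ is unramified, the diagonal is open and closed in $C\times_{S_A}C$. Its complement $Z$ is proper over $A$ with finite fibers, hence finite. It is locally cut out by two equations in the smooth relative surface $C\times_AC$, hence flat over $A$.

The exchange of factors $\sigma$ acts freely on $Z$. As $2$ is invertible, the ring of $Z$ splits into eigenspaces $\sO^+\oplus\sO^-$, and $\sO^-$ is an invertible $\sO^+$-module whose square is $\sO^+$. Since $\sO^+$ is semilocal, there is a unit $\theta$ on $Z$ with $\sigma\theta=-\theta$.

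\begin{definition}
1. The \emph{mass} of $f$ is $\mu(f)=\Nm_{Z/A}(\theta)\in A^\times/A^{\times2}$.\\[3pt]
2. Let $\sO$ be a noetherian local ring, for instance a field, and let $\fd\in U(\sO)$. Write $\Spec A$ for the fiber of $M^{\imm}$ over $\fd$ and $f$ for the universal map over $A$. The \emph{count} at $\fd$ is
\[
\Wel(\fd)=\Tr_{A/\sO}\langle\mu(f)\rangle\in\GW(\sO),
\]
the class of the form $(a,b)\mapsto\Tr_{A/\sO}(\mu(f)ab)$ on $A$.
\end{definition}

Another choice of $\theta$ has the form $w\theta$ with $w\in\sO^+$, and $\Nm_{Z/A}(w)=\Nm_{\sO^+/A}(w)^2$. So the mass is well defined. The form in (2) is unimodular by Lemma~\ref{lem:etale}. Both constructions commute with base change. For nodal curves they are those of \cite{Lev}:

\begin{lemma}
Suppose that $A=F$ is a field and that $f(C)$ has only nodes. Let $h_p\in F(p)^\times$ be the Hessian determinant of a local equation at the node $p$. Then $\mu(f)=\prod_p\Nm_{F(p)/F}(h_p)$.
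\end{lemma}

\begin{proof}
The branches are transverse, so $Z$ is \'etale over $F$, and its part over $p$ is the scheme of the two tangent directions at $p$. The tangent cone is given by a binary quadratic form of discriminant $-h_p$. So this part is $\Spec F(p)[\theta]/(\theta^2+h_p)$, and $\theta$ has norm $h_p$ in $F(p)$.
\end{proof}

We will need the following variant once.

\begin{lemma}\label{lem:unit}
Let $A$ be a discrete valuation ring with fraction field $F$, and let $(C,f,\fd)\in M(A)$. If $f$ is unramified and $C_F$ is smooth, then $\mu(f_F)$ is represented by a unit of $A$.
\end{lemma}

\begin{proof}
The complement of the diagonal in $C\times_{S_A}C$ is still proper over $A$, and $\sigma$ acts freely on it. The closure of its generic fiber is finite, flat and $\sigma$-stable. Choose $\theta$ on this closure.
\end{proof}

\section{The extension theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
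Let $S$ be a del Pezzo surface over $k$ and $D$ a divisor class of degree $r+1\ge1$. Suppose that the count is defined somewhere, that is, $U\neq\emptyset$. Let $\eta$ be the generic point of $B=\Sym^r(S)^0$.\\[5pt]
1. The class $\Wel(\eta)\in\GW(k(B))$ extends to a section $\Wel_{S,D}\in H^0(B,\sGW)$.\\[3pt]
2. The value of $\Wel_{S,D}$ at each field-valued point $\fd$ of $U$ is $\Wel(\fd)$.
\end{theorem}

Let $R$ be a discrete valuation ring containing $1/2$, with fraction field $F$. Then $\GW(R)$ injects into $\GW(F)$, and the classes in the image are called \emph{unramified}. They form the kernel of the second residue map, so the condition can be tested after completing $R$. We use two standard facts.
\begin{itemize}
\item[(P1)] The Nisnevich sheaf $\sGW$ on smooth $k$-schemes is $\A^1$-invariant. For $X$ integral, $H^0(X,\sGW)$ is the subgroup of $\GW(k(X))$ of classes unramified at all points of codimension one \cite{OP}, \cite[\S3.2]{Mor}.
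\item[(P2)] Let $\sO$ be a regular local ring of dimension two containing $1/2$. A class over its fraction field that is unramified at all primes of height one comes from $\GW(\sO)$ \cite[\S2]{CTS}.
\end{itemize}
The purity statements for Witt groups and for Grothendieck--Witt groups are equivalent, since the hyperbolic plane is defined over every ring.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show in Proposition~\ref{prop:all} that $\Wel(\eta)$ is unramified at every point of codimension one. Then (P1) gives (1). For $b\in U$, the count over the local ring $\sO_{B,b}$ has generic value $\Wel(\eta)$, so by (P1) it is the germ of $\Wel_{S,D}$ at $b$. Since the count commutes with base change, (2) follows.
\end{proof}

\begin{corollary}
Let $F$ be an extension field of $k$. If $\fd_1,\fd_2\in U(F)$ lie in the same $\A^1$-connected component of $B_F$, then $\Wel(\fd_1)=\Wel(\fd_2)$ in $\GW(F)$.
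\end{corollary}

\begin{proof}
The section $\Wel_{S,D}$ gives a map from $B_F$ to the $\A^1$-invariant sheaf $\sGW$, and any such map factors through $\pi_0^{\A^1}(B_F)$.
\end{proof}

\begin{remark}
The condition $U\ne\emptyset$ says only that there is a class $\Wel(\eta)$ to extend. The definition of this class in \cite{Lev} already presupposes it. In characteristic zero it holds for all $r\ge1$, by Lemmas~\ref{lem:dim}(3) and~\ref{lem:list} below. For $\P^2$ it holds in every characteristic, and the curves over $\eta$ are nodal. Indeed, $M^{\sm}$ is then irreducible of dimension $2r$. The immersions with nodal image form an open substack, which contains a general projection of the rational normal curve, so its complement cannot dominate $B$.

The condition can fail. In characteristic $5$, take the surface $y^2=x^3+s^6+t^6$ in $\P(1,1,2,3)$ and $D=-2K_S$, so that $r=1$. For $\alpha^6+\beta^6=1$, the curve $x=-(\alpha s+\beta t)^2$ has equation
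\[
y^2=(\beta s^5-\alpha t^5)(\beta^5s-\alpha^5t).
\]
These curves sweep out $S$, and the general one is rational with a unibranch singularity. Here neither our count nor that of \cite{Lev} is defined at any point.
\end{remark}

\section{Rational curves in codimension one}\label{sec:codim}

In this section curves and points on $S$ are defined over an algebraically closed extension of $\bar k$. A curve is a point of its complete linear system, which is defined over $\bar k$. For a list of curves and points, let $\tau(\ldots)$ be the transcendence degree over $\bar k$ of their common field of definition. We use the fact that $|-K_S|$ has a smooth member over $\bar k$. This is classical in characteristic zero, and follows from \cite[Theorem 1.4]{KN} in positive characteristic.

\begin{lemma}\label{lem:dim}
Let $\Gamma$ be an integral rational curve of degree $e$, and let $n=\tau(\Gamma)$.\\[5pt]
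1. We have $n\le e-1$.\\[3pt]
2. A generic point of $\Gamma^n$ is a generic point of $S^n$ over $\bar k$.\\[3pt]
3. In characteristic zero, if $n=e-1\ge1$, then the normalization $\nu:\P^1\to S$ of $\Gamma$ is unramified.
\end{lemma}

\begin{proof}
Let $V\subset|\Gamma|$ be the closure over $\bar k$ of the point $\Gamma$. It is a projective variety of dimension $n$. By properness of the stack of stable maps, every component of every member of $V$ is rational. A smooth $G\in|-K_S|$ has genus one, so no member of $V$ contains it. Restriction to $G$ is therefore a linear projection
\[
V\to\P H^0(G,\sO_G(\Gamma))=\P^{e-1}
\]
whose center misses $V$. Such a projection is finite, which gives (1).

The variety of tuples $(\Gamma',p_1,\ldots,p_n)\in V\times S^n$ with $p_i\in\Gamma'$ is flat over $V$ with irreducible generic fiber, hence irreducible. It maps onto $S^n$, because any $n$ hyperplanes meet on $V$. This gives (2).

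For (3) we use the classical normal sheaf argument (cf.\ \cite{AC}). Spread $\nu$ out to a family $\P^1\times T\to S$ over a smooth variety $T$. By (2), the map $(\P^1)^n\times T\to S^n$ is dominant, so its differential is generically onto. Thus sections of $\sN=\nu^*T_S/T_{\P^1}$ take arbitrary values at $e-1$ generic points. The line bundle $\sN/\text{torsion}$ then has degree at least $e-2=\deg\sN$. So $\sN$ has no torsion, and $\nu$ is unramified.
\end{proof}

\begin{lemma}\label{lem:list}
Let $x=(C,f,\fd)$ be a geometric point of $M$ over a point $b\in B$ of codimension $c\le1$. Then one of the following holds.\\[5pt]
a. $C$ is smooth and $f$ is birational onto its image.\\[3pt]
b. $C=C_1\cup C_2$, and $f$ maps the $C_i$ birationally onto distinct curves $\Gamma_i$ of degrees $e_i$, with $\tau(\Gamma_i)=e_i-1$.\\[3pt]
c. $r=1$, $f_*[C]=2\Gamma$ with $\Gamma$ of degree one, and $\fd$ is a smooth point of $\Gamma$.\\[5pt]
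If $c=0$, only (a) occurs, and $\tau(f(C))=r$. In cases (a) and (b), the point $x$ is algebraic over $k(b)$ and $f^*K_S(\fd)$ has no cohomology.
\end{lemma}

\begin{proof}
Write $f_*[C]=\sum_{i=1}^nm_i\Gamma_i$, with distinct integral curves $\Gamma_i$ of degrees $e_i$. Let $j$ be the number of points of $\fd$ that are singular on the reduced curve $\bigcup\Gamma_i$. Once the curves are given, these $j$ points have no free parameter and the others have at most one each. By Lemma~\ref{lem:dim}(1),
\begin{equation}\label{eq:count}
2r-c=\tau(\fd)\le\tau(\Gamma_\bullet,\fd)\le\sum\tau(\Gamma_i)+r-j\le\sum(e_i-1)+r-j .
\end{equation}
Since $\sum m_ie_i=r+1$, this says
\[
\sum(m_i-1)e_i+(n-1)+j\le c .
\]
Thus $\sum m_i\le2$. If $\sum m_i=2$, then $c=1$ and $j=0$. Equality holds throughout \eqref{eq:count} if $\sum m_i=2$ or $c=0$. If some $m_i=2$, we are in case (c), so assume that all $m_i=1$.

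A maximal connected contracted subcurve of $C$ carries at most one marked point, since these have distinct images. As $C$ is a tree, it meets each of the $n\le2$ noncontracted components at most once. Stability then forces $n=2$ and a marked point mapping to $\Gamma_1\cap\Gamma_2$, contrary to $j=0$. So nothing is contracted, and we are in case (a) or (b).

In these cases $(\Gamma_\bullet,\fd)$ determines $x$ up to finitely many choices. So $x$ is algebraic over $k(b)$ unless the first inequality in \eqref{eq:count} is strict. That would require case (a), $c=1$ and $\tau(\Gamma_1,\fd)=2r$. But then $\tau(\Gamma_1)=r$ and $\fd$ is generic on $\Gamma_1$, so $c=0$ by Lemma~\ref{lem:dim}(2), a contradiction.

Finally, $f^*K_S(\fd)$ has total degree $-1$, which settles case (a). In case (b), let $r_i$ marked points lie on $C_i$. Their images have transcendence degree at least $2r_i-1$, because $c=1$, and at most $e_i-1+r_i$. Hence $r_i\le e_i$. The degrees $r_i-e_i$ of $f^*K_S(\fd)$ on the two components are thus $0$ and $-1$, and such a line bundle has no cohomology.
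\end{proof}

\section{Curvilinear maps}\label{sec:curvilinear}

A finite map $f$ is \emph{curvilinear} if $\Omega_f$ is locally generated by one element. For a map from a nodal curve, this asks only that the differential be nonzero at each node. We write $\Fitt$ for the zeroth Fitting ideal. It depends only on the isomorphism class of a module, and for the cokernel of a square matrix it is generated by the determinant.

\begin{proposition}\label{prop:key}
Let $A$ be a complete noetherian local ring with infinite residue field, and let $(C,f,\fd)\in M(A)$. Suppose that the closed fiber $f_0:C_0\to S$ is finite, curvilinear and birational onto its image. Then there is an element $m\in A$ such that\\[5pt]
1. $\Fitt_AH^0(C,\Omega_f)=(m)$;\\[3pt]
2. for every map from $A$ to a field $F$ with $f_F\in M^{\imm}(F)$, the image of $m$ represents $\mu(f_F)$.
\end{proposition}

\begin{proof}
The map $f$ is finite, since $f_0$ is. On $S_A$, consider the ideal of the diagonal
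\[
\sI=\ker\bigl(f_*\sO_C\otimes f_*\sO_C\to f_*\sO_C\bigr),\qquad I=H^0(S_A,\sI).
\]
The multiplication map is split, so $\sI$ commutes with base change. Its support meets the closed fiber in the finitely many points $q$ over which $f_0$ is not a closed immersion. The support is therefore finite over $A$. As $A$ is complete, $I$ is the direct sum of the stalks $I_q$, each a finite $A$-module.

Fix $q$, and put $P=\sO_{S_A,q}$ and $Q=(f_*\sO_C)_q$. Because $f_0$ is curvilinear, the geometric fiber of $Q$ at $q$ is a product of algebras $\overline{k(q)}[z]/(z^n)$, so it is generated by one element. The generators form an open set and $k(q)$ is infinite, so there is one over $k(q)$. By Nakayama's lemma,
\[
Q=P[t]=P[T]/\fa .
\]
The ideal $\fa$ is locally generated by two elements. Indeed, $C$ is a flat local complete intersection of relative dimension one over $A$, and $S_A\times\A^1$ is smooth of relative dimension three.

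Every polynomial in $\fa$ vanishes at $t$, so $\fa Q[T]=(T-t)\fb$ for an ideal $\fb$ of $Q[T]$. As $T-t$ is a nonzerodivisor, $\fb$ is also locally generated by two elements. From $Q\otimes_PQ=Q[T]/\fa Q[T]$ we get
\[
I_q=(T-t)/(T-t)\fb\cong Q[T]/\fb .
\]
Thus $I_q$ is finite over $A$ and is locally cut out by two equations in $C\times\A^1$. The latter is flat over $A$, and its closed fiber is a Cohen--Macaulay surface. The two equations form a regular sequence on that fiber, so $I_q$ is flat over $A$. Hence $I$ is a free $A$-module.

Let $\theta\in I$ be the element whose component at each $q$ is $T-t=1\otimes t-t\otimes1$. Then $I^2=\theta I$, so
\[
H^0(C,\Omega_f)=I/I^2=\operatorname{coker}(\theta:I\to I).
\]
Let $m$ be the determinant of this map. Then (1) holds. In the situation of (2), the diagonal is open and closed, so $I\otimes_AF$ is the ring of its complement $Z$. Multiplication by $\theta$ on this ring is onto, because $\Omega_{f_F}=0$. So $\theta$ is a unit on $Z$ with $\sigma\theta=-\theta$, and the image of $m$ is its norm.
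\end{proof}

\begin{ex}
For the local model $f(t)=(t^2,t^3-ut)$ of a deformed cusp, we have $\fb=(T+t,T^2+Tt+t^2-u)$. So $I\cong A[t]/(t^2-u)$, the element $\theta$ acts as $-2t$, and $m=-4u$. This is the Hessian determinant of the image $y^2-x(x-u)^2=0$ at its node.
\end{ex}

\section{Characteristic zero}\label{sec:zero}

By adjunction and the Hodge index theorem, an integral curve of degree one is either a $(-1)$-curve or, if $K_S^2=1$, a member of the pencil $|-K_S|$. In the second case it has arithmetic genus one, and it is rational only if it is one of the finitely many members with a node or a cusp. In this section we assume:
\begin{itemize}
\item[$(*)$] $k$ has characteristic zero and, if $K_S^2=1$, no member of $|-K_S|$ over $\bar k$ has a cusp.
\end{itemize}
Then Lemma~\ref{lem:dim}(3) holds for $e=1$ too. By Lemma~\ref{lem:list}, the whole generic fiber of $M$ lies in $M^{\imm}$, so $\eta\in U$. Likewise, a map of type (b) is unramified on each component. In particular, all maps of types (a) and (b) are curvilinear.

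We next dispose of type (c). If $r=1$, let $M'\subset M$ be the locus of maps that factor, geometrically, through the normalization of a rational curve of degree one. If $r\ne1$, let $M'$ be empty.

\begin{lemma}\label{lem:double}
The locus $M'$ is open and closed in $M$. At a point of type (c) outside $M'$, the marked map has no automorphisms, $f$ is unramified and $\ev$ is \'etale.
\end{lemma}

\begin{proof}
We may assume $k=\bar k$. Let $\Gamma$ be one of the finitely many rational curves of degree one with $2\Gamma\in|D|$. Its normalization $\nu:\P^1\to S$ is unramified, with normal bundle $\sO(-1)$. Composition with $\nu$ defines a proper map $\bar M_{0,1}(\P^1,2)\to M$. This map is \'etale. Indeed, a factorization $f=\nu g$ extends along a small deformation of $f$ in at most one way, and the obstruction lies in $H^0(C_0,g_0^*\sO(-1))=0$. So its image is open and closed, and $M'$ is the union of these images.

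Now let $f$ be of type (c). Each component of $C$ lifts to the normalization of $\Gamma$. As in the proof of Lemma~\ref{lem:list}, a maximal connected contracted subcurve must carry the marked point, so it maps to a smooth point of $\Gamma$. Hence the lifts glue, unless $C$ consists of two copies of the normalization, joined at different preimages of a node of $\Gamma$. In that case $f$ is unramified. The marked point distinguishes the two components, so there are no automorphisms. The degrees of $f^*K_S(\fd)$ are $0$ and $-1$, and Lemma~\ref{lem:diff}(2) applies.
\end{proof}

The last ingredient is the trace formula of Tate and Scheja--Storch \cite[\S2]{DRS}, \cite{SS}.
\begin{itemize}
\item[(T)] Let $R$ be a complete discrete valuation ring, and suppose that $A=R[[z_1,\ldots,z_n]]/(g_1,\ldots,g_n)$ is finite and flat over $R$. Put $J=\det(\partial g_i/\partial z_j)$. There is an $R$-linear map $\lambda:A\to R$ such that $(a,b)\mapsto\lambda(ab)$ is unimodular and $\Tr_{A/R}(a)=\lambda(Ja)$ for all $a\in A$.
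\end{itemize}
Here flatness follows from finiteness, since the $g_i$ and a uniformizer then form a regular sequence.

\begin{proposition}\label{prop:zero}
Under $(*)$, the class $\Wel(\eta)$ is unramified at every point $b\in B$ of codimension one.
\end{proposition}

\begin{proof}
Let $R$ be the completion of $\sO_{B,b}$ and $F$ its fraction field. By Lemmas~\ref{lem:list} and~\ref{lem:double}, the stack $(M\smallsetminus M')_R$ is proper over $R$, with finite fibers and no automorphisms. It is therefore a finite $R$-scheme, and its generic fiber is $M^{\imm}_F$. Write it as a disjoint union of local schemes $\Spec A$. It suffices to show that each summand $\Tr_{A_F/F}\langle\mu\rangle$ of the count is unramified.

Let $R'$ be the finite \'etale extension of $R$ with the same residue field as $A$. By Hensel's lemma $A$ is an $R'$-algebra. The trace from $R'$ to $R$ preserves unimodular forms, so we may replace $R$ by $R'$.

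If the closed point has type (c), then $A=R$ by Lemma~\ref{lem:double}, and $\mu$ is a unit by Lemma~\ref{lem:unit}.

Otherwise Lemma~\ref{lem:diff} and Proposition~\ref{prop:key} both apply. By Lemma~\ref{lem:diff}(2),
\[
A=R[[z_1,\ldots,z_n]]/(g_1,\ldots,g_n),
\]
so $\Fitt_A\Omega_{A/R}=(J)$. Since $\Spec A$ is open in $M_R$, the functor $T^1(N)$ is that of $R$-derivations $A\to N$. By Lemma~\ref{lem:diff}(1) and Yoneda's lemma, $\Omega_{A/R}\cong H^0(C,\Omega_f)$. With $m$ as in Proposition~\ref{prop:key}, we conclude that
\[
(J)=\Fitt_A\Omega_{A/R}=\Fitt_AH^0(C,\Omega_f)=(m).
\]
So $J=\epsilon m$ with $\epsilon\in A^\times$. Over the product of fields $A_F$ we have $\langle\mu\rangle=\langle m\rangle=\langle m^{-1}\rangle$. By (T), the trace of this class is the form
\[
(a,a')\mapsto\Tr_{A_F/F}(aa'/m)=\lambda(\epsilon aa'),
\]
which is unimodular on the lattice $A\subset A_F$.
\end{proof}

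\section{Arbitrary del Pezzo surfaces}\label{sec:lift}

We now drop $(*)$. Let $\Lambda$ be a complete discrete valuation ring of characteristic zero with residue field $k$, namely $k[[u]]$ or a Cohen ring.

\begin{lemma}\label{lem:lift}
The pair $(S,D)$ lifts to a smooth family $\sS$ of del Pezzo surfaces over $\Lambda$, with a line bundle, such that the generic fiber satisfies $(*)$.
\end{lemma}

\begin{proof}
We have $H^2(S,\sO_S)=0$, and $H^2(S,T_S)$ is dual to $H^0(\Omega_S\otimes K_S)\subset H^0(\Omega_S)=0$. By Grothendieck's theorems \cite[\S8.5]{FGA}, these vanishings imply that $S$ has a smooth projective lift and that line bundles extend to any such lift. Ampleness of $-K$ is an open condition. This settles the case $K_S^2\ge2$.

If $K_S^2=1$, then $S$ is a sextic in $\P(1,1,2,3)$ \cite[III.3.5]{Kol}. As $2$ is invertible, we can write it as
\[
y^2=x^3+a_2(s,t)x^2+a_4(s,t)x+a_6(s,t).
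\]
Any lift of the coefficients gives a flat projective family with smooth closed fiber, hence a smooth family. Its generic fiber has a cuspidal anticanonical curve exactly when the cubic in $x$ has a triple root for some $(s:t)$. This is a closed condition on the coefficients, and it fails if $a_2=0$ and $a_4,a_6$ are coprime. The lifts of the given coefficients are Zariski dense over the fraction field of $\Lambda$, so some lift satisfies $(*)$.
\end{proof}

\begin{proposition}\label{prop:all}
For any $(S,D)$ with $\eta\in U$, the class $\Wel(\eta)$ is unramified at every point $b\in B$ of codimension one.
\end{proposition}

\begin{proof}
Take $\sS$ as in Lemma~\ref{lem:lift} and put $\sB=\Sym^r(\sS/\Lambda)^0$. This is smooth over $\Lambda$ with closed fiber $B$. By Lemma~\ref{lem:list}, every stable map over $\eta$ has smooth source. As $\eta\in U$, every one of them is unramified. So $\eta$ also lies in the open set $U$ attached to the family $\sS$. We thus have a count $w$ over the discrete valuation ring $\sO_{\sB,\eta}$, and its reduction is $\Wel(\eta)$.

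The local ring $\sO=\sO_{\sB,b}$ is regular of dimension two. Its primes of height one are $\eta$ and certain points of codimension one on the generic fiber of $\sB$. The generic value of $w$ is unramified at $\eta$ by construction, and at the other primes by Proposition~\ref{prop:zero}. By (P2), it comes from a class $w'\in\GW(\sO)$. The classes $w'$ and $w$ agree over $\sO_{\sB,\eta}$, since they agree over its fraction field. Reducing $w'$ modulo a uniformizer of $\Lambda$ gives a class in $\GW(\sO_{B,b})$ with generic value $\Wel(\eta)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
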